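\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_q}
\newcommand{\Qbinom}[2]{{\genfrac{[}{]}{0pt}{}{#1}{#2}}_Q}
\newcommand{\ind}[1]{[\![#1]\!]}
\newcommand{\ev}[1]{\bigl\langle #1\bigr\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Andrews-Gordon sums for bounded cylindric partitions]
{Bounded cylindric partitions of any rank, $q$-Whittaker expansions and Andrews-Gordon sums}
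\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Foda and Welsh expressed the generating function of 2-cylindric partitions with entries at most $a$ as an Andrews-Gordon-Bressoud sum in which $a$ occurs in a single factor. Theirs is the case $r=p=2$ of the cylindric partitions attached to the minimal models $\cM_r^{\,p,p'}$ of the $\cW_r$ algebras. We extend their identity to every rank $r$ and every $p\ge r$, for all boundary conditions of level $p-r$ and a family of boundary conditions of level $p'-r$.

When $p'\equiv\pm1\pmod p$, every term of the sum has non-negative coefficients, and all $q$-factorials have base $q$. Removing the bound then gives fermionic expressions for characters of these models, including the vacuum character. The proof rests on a rank-$r$ analogue of the iterated Bressoud transform. This is an explicit $q$-Whittaker expansion of a determinant, which we obtain by counting nilpotent operators on filtered vector spaces.
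\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

\noindent{\it We recall the rank-two theorem and what is known beyond it, then describe the extension proved here.}

\subsection{The rank-two theorem}
Write $(q)_m=(q;q)_m$. The main theorem of Foda and Welsh \cite[Theorem 3]{FW} states that the 2-cylindric partitions of level $d\in\{2k,2k+1\}$ and profile $[d-k+b,k-b]$, where $0\le b\le k$, with entries at most $a$, have generating function
\begin{equation}\label{Eq:FW}
\sum_{a\ge y_k\ge\cdots\ge y_1\ge0}
\frac{q^{y_1^2+\cdots+y_k^2+y_1+\cdots+y_b}}
{(q)_{a-y_k}(q)_{y_k-y_{k-1}}\cdots(q)_{y_2-y_1}(q^g;q^g)_{y_1}} .
\end{equation}
Here $g=1$ for odd $d$, and $g=2$ for even $d$. The number of summations is independent of $a$, and $a$ enters through one factor only. As $a\to\infty$, that factor cancels against a factor of Borodin's product \cite{Borodin}, and the Andrews-Gordon-Bressoud identities remain.

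\subsection{Higher rank}
Ordinary cylindric partitions of rank $r$ and level $d$ correspond to the models $\cM_r^{\,r,r+d}$. For $r=3$, sum expressions were found in \cite{ASW,CW,CDU,Warnaar}, and bounded versions conjectured by Warnaar were proved in \cite{CNTW}. For all coprime $r$ and $d$, Huang, Lau and Ono \cite{HLO} proved a bounded identity for one profile, the balanced one. Its sum side comes from the work of Huang, Jiang and Oblomkov \cite{HJO} on Quot schemes.

\subsection{General minimal models}
The models $\cM_r^{\,p,p'}$ with $p>r$ correspond to the more general cylindric partitions of Gessel and Krattenthaler \cite{GK}, also called $r$-Burge partitions \cite{BFS,FW}. For $r=2$, these are accessible through the transforms of Bailey and Burge \cite{Burge,FQ,FLW}. For arbitrary $r$, fermionic expressions for characters of the unitary models $p'=p+1$ come from level-restricted Kostka polynomials \cite{HKKOTY,SS2}; see also \cite{WarnaarBailey}. We know of no published analogue of \eqref{Eq:FW} for non-unitary models with general $r$ and $p$.

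\subsection{Purpose of this work}
We prove such an analogue. Theorem {\bf\ref{Main}} holds for all $p\ge r\ge2$, and contains both cases of \eqref{Eq:FW}. It is a non-negative sum in the single base $q$ whenever $p'=(k+1)p\pm1$, and the bound again enters through one factor.

\subsubsection{Example}
For $\cM_3^{\,4,7}$, the theorem evaluates three bounded generating functions as
\begin{equation}\label{Eq:47}
\sum_{v_1,v_2,m\ge0}
\frac{q^{v_1^2-v_1v_2+v_2^2+m^2+m(v_1+v_2)+\ell}}
{(q)_{2v_1-v_2}(q)_{2v_2-v_1}(q)_m(q)_{a-v_2-m}},
\qquad \ell=0,\ \ v_1,\ \ v_1+v_2+m .
\end{equation}
Deleting the last factor of the denominator gives three characters of the model. The third is the vacuum character $1+q^2+2q^3+3q^4+4q^5+8q^6+\cdots$.

\subsection{Outline of contents}
Section {\bf\ref{cylindric}} defines the cylindric partitions, and section {\bf\ref{kostka}} collects the facts that we quote. The results are stated in section {\bf\ref{results}}. Section {\bf\ref{spaces}} sets up a counting problem over finite fields, which is solved in two ways in section {\bf\ref{transform}}. The main theorem is deduced in section {\bf\ref{proof}}. Section {\bf\ref{discussion}} says what is left open.

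\section{Cylindric partitions}
\label{cylindric}

\noindent{\it We define the bounded generating functions and recall their alternating-sign form.}

\subsection{Conventions}
We set $1/(q)_m=0$ for $m<0$, and $\qbinom mn=0$ unless $0\le n\le m$. We write $x_+=\max(x,0)$. The symbol $\ind{P}$ is $1$ if the statement $P$ holds, and $0$ otherwise. For a vector $z$, the sum of the entries is $|z|$ and the sum of their squares is $\|z\|^2$.

\subsection{Definition}
Let $r\ge2$ and $p,p'\ge r$. Let $\xi=[\xi_0,\dots,\xi_{r-1}]$ and $\zeta=[\zeta_0,\dots,\zeta_{r-1}]$ have non-negative integer entries, with $|\xi|=p-r$ and $|\zeta|=p'-r$. A \emph{cylindric partition of type $(\xi,\zeta)$} is an $r$-tuple of partitions $\pi^{(1)},\dots,\pi^{(r)}$ such that
\begin{equation}\label{Eq:Def}
\pi^{(t+1)}_j\ \ge\ \pi^{(t)}_{j+\zeta_t}-\xi_t
\qquad(j\ge1,\ t\in\ZZ/r\ZZ).
\end{equation}
For $p=r$, these are the ordinary cylindric partitions of profile $\zeta$.\footnote{Our rows are listed in the opposite order to those of \cite{FW}. This replaces both $\xi$ and $\zeta$ by their duals, which does not change the character.}

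Let $C_{\xi,\zeta}$ be their generating function by total size. For coprime $p$ and $p'$, the series $(q)_\infty C_{\xi,\zeta}$ is the character of $\cM_r^{\,p,p'}$ labelled by $(\xi,\zeta)$, normalised to have constant term $1$ \cite[Section 3.4]{FW}.

\subsection{The bound}
Put $\nu_t=\xi_t+\cdots+\xi_{r-1}$ for $1\le t\le r$, so that $\nu_r=0$. For $a\ge0$, let $C_{\xi,\zeta}(a)$ be the generating function of the cylindric partitions with
\[
\pi^{(t)}_1\le\alpha_t:=a+\nu_t\qquad(1\le t\le r).
\]
When $\xi=[p-r,0,\dots,0]$, we have $\nu=0$, and the condition says that all entries are at most $a$.

\subsection{The alternating-sign form}
The integers $z_t=\alpha_t-t$, for $1\le t\le r$, are distinct modulo $p$. Let $O(\alpha)$ be the set of vectors $z'$ with $z'_t=z_{\sigma(t)}+pw_t$, where $\sigma\in\mathfrak S_r$, $w\in\ZZ^r$ and $|w|=0$. Put $\sgn z'=\sgn\sigma$. The next lemma is a case of the results of \cite{GK}. We include the argument to fix the conventions.

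\begin{lemma}\label{Bosonic}
If $y_1,\dots,y_r$ are integers with $y_{t+1}-y_t=\zeta_t+1$, then
\begin{equation}\label{Eq:Bosonic}
C_{\xi,\zeta}(a)=\sum_{z'\in O(\alpha)}\sgn z'\,
\prod_{t=1}^r\frac{q^{\,y_t(z'_t-z_t)+\frac{p'}{2p}(z_t'^2-z_t^2)}}{(q)_{z'_t+t}} .
\end{equation}
\end{lemma}

\begin{proof}
Encode $\pi^{(t)}$ as the infinite path of east and north steps that starts at $(y_t,-t)$, has $\alpha_t$ north steps, and has $\pi^{(t)}_j$ of them after its $j$-th east step. Its final height is $z_t$. Let path $t+r$ be path $t$ translated by $(p',-p)$. Each path starts strictly south-east of the preceding one, and \eqref{Eq:Def} says exactly that paths $t$ and $t+1$ are disjoint.

Give the north step from $(y,z)$ the weight $q^{y+(z+\frac12)p'/p}$, which is well defined on the cylinder $\ZZ^2/\ZZ(p',-p)$. The paths from $(y_t,-t)$ with final height $z'_t$ have total weight
\[
q^{\,y_t(z'_t+t)+\frac{p'}{2p}(z_t'^2-t^2)}\big/(q)_{z'_t+t}.
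\]
Up to a monomial factor, the right side of \eqref{Eq:Bosonic} is therefore a signed count of $r$-tuples of paths on the cylinder with $|\alpha|$ north steps in all. The function $py+p'z$ increases along every step, so exchanging tails at a first intersection cancels the intersecting tuples. In a disjoint tuple, the lifted paths keep their order. Hence path $t$ ends at height $z_{t+i}$ for some fixed $i$, and the number of north steps forces $i=0$. These tuples encode the cylindric partitions, and the monomial factor normalises the empty one to weight $1$.
\end{proof}

\section{$q$-Whittaker and Kostka polynomials}
\label{kostka}

\noindent{\it We recall the polynomials that will carry the dependence on $p$.}

\subsection{$q$-Whittaker polynomials}
Let $P_\lambda(x_1,\dots,x_r;q)$ be the Macdonald polynomial at $t=0$ \cite[Chapter VI]{Macdonald}. It is symmetric, it vanishes if $\lambda$ has more than $r$ parts, and it obeys the branching rule
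\begin{equation}\label{Eq:Branch}
P_\lambda(x_1,\dots,x_r;q)=\sum_{s_1,s_2,\ldots\ge0}x_1^{|s|}
\prod_{j\ge1}\qbinom{\lambda_j-\lambda_{j+1}}{s_j}\,P_{\lambda-s}(x_2,\dots,x_r;q).
\end{equation}
The relation $P_{\lambda+(1^r)}=x_1\cdots x_rP_\lambda$ extends it to all weakly decreasing $\lambda\in\ZZ^r$.

\subsection{A linear functional}
For an integer $c$ and a series $F(x_1,\dots,x_r)$, define
\begin{equation}\label{Eq:Psi}
\Psi^c_\alpha(F)=\sum_{z'\in O(\alpha)}\sgn z'\;
q^{\frac{c}{2p}(\|z'\|^2-\|z\|^2)}\,
\bigl[x_1^{z'_1+1}\cdots x_r^{z'_r+r}\bigr]F .
\end{equation}
Since $|z'|=|z|$, we have $\Psi^c_{\alpha}\bigl((x_1\cdots x_r)^aF\bigr)=\Psi^c_\nu(F)$. For $|\lambda|=|\nu|$, set
\[
K_{\nu,\lambda}(q)=\Psi^1_\nu\bigl(P_\lambda(x;q)\bigr),
\qquad\text{so that}\qquad
K_{\nu,\lambda}(q^{-1})=\Psi^{-1}_\nu\bigl(P_\lambda(x;q^{-1})\bigr).
\]

\subsection{Level-restricted Kostka polynomials}
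The following facts are known.

\begin{proposition}\label{Kostka}
Let $e=p-r$.
\begin{enumerate}
\item If $e=0$, then $\nu=0$ and $K_{0,\lambda}(q)=\ind{\lambda=0}$.
\item If $e\ge1$, then $K_{\nu,\lambda}(q)$ is a polynomial with non-negative coefficients.
\item If $e\ge1$ and $\mathsf C$ is the Cartan matrix of $\mathfrak{sl}_r$, then
\begin{equation}\label{Eq:KR}
K_{0,\lambda}(q)=\sum\ \prod_{i=1}^{e}q^{\frac12v^{(i)}\cdot\mathsf Cv^{(i)}}
\prod_{j=1}^{r-1}
\qbinom{\sum_{l>i}(\mathsf Cv^{(l)})_j+v^{(i)}_j-v^{(i+1)}_j}{v^{(i)}_j-v^{(i+1)}_j}.
\end{equation}
The sum is over $v^{(1)},\dots,v^{(e)}\in\ZZ_{\ge0}^{r-1}$ with $\sum_iv^{(i)}_j=\lambda_1+\cdots+\lambda_j$ for each $j$, and $v^{(l)}=0$ for $l>e$.
\end{enumerate}
\end{proposition}

For $e=0$, the Macdonald identity \cite[Appendix A]{FW} shows that, on symmetric $F$, the functional $\Psi^1_0$ is a constant multiple of the constant term of $F\prod_{i\ne j}(x_i/x_j;q)_\infty$. Also $\Psi^1_0(1)=1$. Part (1) is thus the orthogonality of $P_\lambda$ and $P_0$ \cite[VI.9]{Macdonald}.

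By \cite{NY}, $P_\lambda$ is the generating function, by weight and coenergy, of the tensor product of the column crystals given by the columns of $\lambda$. For $e\ge1$, the sum \eqref{Eq:Psi} is then the bosonic formula of Schilling and Shimozono \cite{SS1} for the coenergy generating function of the level-$e$ restricted paths of weight $\nu$. This is part (2). The main theorem of \cite{SS2} writes that polynomial as a sum over rigged configurations for every $\nu$, and part (3) is its case $\nu=0$.

\section{The Andrews-Gordon sums. Outline of results}
\label{results}

\noindent{\it We define the summand, then state Theorem {\bf\ref{Main}}, Corollary {\bf\ref{Positive}} and the transform from which they follow.}

\subsection{Sites and arrays}
Fix a sign $\eps=\pm1$ and integers $k,b\ge0$, with $k\ge1$ if $\eps=-1$. Put
\[
b_t=\bigl(b-(t-1)k\bigr)_+\qquad(t\ge1).
\]
A \emph{site} is a pair $(j,h)$ with $1\le j\le r$ and $0\le h\le(j-1)k$. When $\eps=-1$, we exclude the pairs $(j,0)$ with $j\ge2$. The sites $(j,(j-1)k)$ are the \emph{top sites}.

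An \emph{array} $u$ assigns an integer $u_{j,h}$ to each site, and is zero elsewhere. We set
\[
U_{j,h}=\sum_{h'\ge h}u_{j,h'},\qquad
\lambda(u)=(U_{1,0},\dots,U_{r,0}),\qquad
u_*=u_{r,(r-1)k}.
\]

\subsection{The quadratic form}
Define $\beta$ on $\ZZ$ by
\begin{equation}\label{Eq:beta}
\beta(\delta)=\beta(-1-\delta)=(k-\delta)_+\qquad(\delta\ge0).
\end{equation}
For sites $s=(j,h)$ and $s'=(j',h')$ with $j\le j'$, put $\delta=h'-h$, and define $\phi(s,s')=\phi(s',s)$ by the table
\begin{equation}\label{Eq:phi}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & j=j' & j<j'\\ \hline
\eps=+1 & (k+1-|\delta|)_+ & \beta(\delta)\\
\eps=-1 & 1+(k-|\delta|)_+ & \beta(-\delta)-\ind{j'=j+1\text{ and }\delta\le k}
\end{array}
\end{equation}
In both cases $\phi(s,s)=k+1$. Summing over ordered pairs of sites, let
\[
E(u)=\tfrac12\sum_{s,s'}\phi(s,s')\,u_su_{s'}+\sum_{j,h}(b-h)_+\,u_{j,h}.
\]

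\subsection{The $q$-binomial weight}
With $\lambda=\lambda(u)$, let
\begin{equation}\label{Eq:M}
M(u)=\prod_{j=1}^{r-1}\Biggl(\frac1{(q)_{\lambda_j-\lambda_{j+1}}}
\prod_{h=0}^{(j-1)k-1}\qbinom{U_{j,h}-U_{j+1,h+k+1}}{u_{j,h}}\Biggr)
\prod_{h=0}^{(r-1)k-1}\frac1{(q)_{u_{r,h}}}.
\end{equation}
Sums over arrays are always restricted to $M(u)\ne0$. In particular, $\lambda(u)$ is weakly decreasing.

\subsection{Main results}

\begin{theorem}\label{Main}
Let $p\ge r\ge2$ and $0\le b\le(r-1)k$. Let $p'=(k+1)p+c$, where $c\ge-k$ is an integer. Let $\xi$ be arbitrary with $|\xi|=p-r$, and define $\zeta$ by
\[
\zeta_0=(k+1)(p-r)+k+b+c,\qquad \zeta_t=k-b_t+b_{t+1}\quad(1\le t<r).
\]
Put $E_0=\frac12(k+1)\|\nu\|^2+\sum_tb_t\nu_t$. Then, for every $a\ge0$,
\begin{equation}\label{Eq:Main}
C_{\xi,\zeta}(a)=\sum_{|u|=|\nu|}
\frac{q^{E(u)-E_0}\,M(u)}{(q)_{a+u_*}}\;
\Psi^c_\nu\bigl(P_{\lambda(u)}(x;q^\eps)\bigr),
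\end{equation}
and the sum is finite.
\end{theorem}

\begin{corollary}\label{Positive}
If $p'=(k+1)p+\eps$, then
\begin{equation}\label{Eq:Positive}
C_{\xi,\zeta}(a)=\sum_{|u|=|\nu|}
\frac{q^{E(u)-E_0}\,M(u)\,K_{\nu,\lambda(u)}(q^\eps)}{(q)_{a+u_*}},
\end{equation}
and every term has non-negative coefficients. The normalised character of $\cM_r^{\,p,p'}$ labelled by $(\xi,\zeta)$ is
\begin{equation}\label{Eq:Char}
(q)_\infty C_{\xi,\zeta}=\sum_{|u|=|\nu|}q^{E(u)-E_0}\,M(u)\,K_{\nu,\lambda(u)}(q^\eps).
\end{equation}
\end{corollary}

For $\nu=0$, Proposition {\bf\ref{Kostka}} turns these into sums of products of $q$-binomials and reciprocal $q$-factorials. The number of free summation variables is $k\binom r2+(p-r)(r-1)$ for $\eps=+1$, and $r-1$ fewer for $\eps=-1$. The choice $\nu=0$, $b=(r-1)k$ gives the vacuum character.

\subsubsection{Example}
Let $r=p=2$. Put $y_0=u_{1,0}$ and $y_i=u_{1,0}+u_{2,0}+\cdots+u_{2,i-1}$. Then
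\[
E(u)=y_0^2+\cdots+y_k^2+y_1+\cdots+y_b,\qquad
M(u)=\frac1{(q)_{2y_0}(q)_{y_1-y_0}\cdots(q)_{y_k-y_{k-1}}},
\]
and $u_*=-y_k$. For $\eps=c=1$, only $y_0=0$ contributes, and \eqref{Eq:Main} is the odd case of \eqref{Eq:FW}. For $\eps=-1$ and $c=0$, we have $y_0=y_1$. Gauss's alternating sum of $q$-binomials evaluates the last factor of \eqref{Eq:Main} as $q^{-y_0^2}(q;q^2)_{y_0}$, and we obtain the even case.

\subsubsection{Example}
Let $p=r$ and $c=\eps$, so that the level is $d=kr\pm1$. Then \eqref{Eq:Positive} runs over the arrays with $\lambda(u)=0$, and $K=1$. As $b$ increases from $0$ to $(r-1)k$, the profile passes from the balanced one, treated in \cite{HLO}, to $[d,0,\dots,0]$. By Borodin's formula, each sum \eqref{Eq:Char} is then an infinite product.

\subsubsection{Example}
Take $r=3$, $p=4$, $k=1$, $\eps=c=-1$ and $\nu=0$, with
\[
(u_{1,0},u_{2,1},u_{3,1},u_{3,2})=(v_1,\ v_2-v_1,\ m,\ -v_2-m).
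\]
For $b=0,1,2$, we obtain \eqref{Eq:47}, with $\zeta=[2,1,1]$, $[3,0,1]$, $[4,0,0]$ respectively.

\subsection{A transform of rank $r$}
Foda and Welsh build \eqref{Eq:FW} by iterating an extension of Bressoud's transform of lattice paths \cite{Bressoud}. The next identity takes the place of all $k$ iterations. It does not involve $p$. Let
\[
f(x)=\sum_{m\ge0}\frac{q^{(k+1)\binom m2}x^m}{(q)_m}.
\]

\begin{theorem}\label{Transform}
For all $r\ge1$ and $b\ge0$,
\begin{equation}\label{Eq:Transform}
\frac{\det_{1\le i,t\le r}\bigl(x_i^{r-t}f(q^{b_t}x_i)\bigr)}{\prod_{i<j}(x_i-x_j)}
=\sum_{u\ge0}q^{E(u)-\frac12(k+1)|u|}\,\frac{M(u)}{(q)_{u_*}}\,
P_{\lambda(u)}(x_1,\dots,x_r;q^\eps),
\end{equation}
where the sum is over arrays with non-negative entries.
\end{theorem}

\subsection{Plan of proof}
We introduce a generating series $\cG_r$ with coefficients in a $q$-commuting algebra, and a linear form on that algebra. A direct count shows that the value of the form on $\cG_r$ is the right side of \eqref{Eq:Transform}. A cyclic property of the form shows that it is the left side. Theorem {\bf\ref{Main}} follows on applying $\Psi^c_\alpha$.

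Several ingredients are borrowed. Sums of this shape were obtained from flags of subspaces in \cite{HJO}. The weights below are modelled on Carlsson and Mellit's count of bundles with nilpotent endomorphisms \cite{CM}. The factorisation \eqref{Eq:Factor2} is of the Harder--Narasimhan type used by Reineke \cite{Reineke}.

\section{Filtered spaces, flags and a twisted trace}
\label{spaces}

\noindent{\it We define the series $\cG_r$ and express it as a quotient of ordered products.}

\medskip
The coefficient of each monomial in $x$, on either side of \eqref{Eq:Transform}, is a rational function of $q$. In this section and the next, we may therefore take $q=1/Q$, where $Q$ is a prime power. All vector spaces that we count are finite-dimensional over $\mathbb F_Q$.

\subsection{The algebra}
Let $\cT$ have basis $X^d$, indexed by finitely supported sequences $d=(d_0,d_1,\dots)$ of non-negative integers, with product
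\[
X^dX^{d'}=Q^{\chi(d,d')}X^{d+d'},\qquad
\chi(d,d')=\sum_{0<h-h'\le k}d_hd'_{h'}.
\]
Its generators $X_0,X_1,\dots$ satisfy $X_hX_{h'}=q^{-1}X_{h'}X_h$ for $0<h-h'\le k$, and commute for $|h-h'|>k$. Define algebra endomorphisms $\tau$ and $\theta$ by
\[
\tau(X_h)=X_{h+1},\qquad \theta(X_h)=q^{-\ind{h<b}}X_h.
\]
We shall also need the series
\[
\mathsf e(y)=\sum_{m\ge0}\frac{q^{\binom m2}y^m}{(q)_m},\qquad
S_H(x)=\mathsf e(xX_0)\,\mathsf e(xX_1)\cdots\mathsf e(xX_H).
\]
The first satisfies $\mathsf e(y/q)=(1+y/q)\,\mathsf e(y)$.

\subsection{The twisted trace}
Put $\omega(0)=k$, and $\omega(\delta)=(k+1-|\delta|)_+$ for $\delta\ne0$. Then
\begin{equation}\label{Eq:omega}
\beta(\delta)=\omega(\delta)-\ind{0<\delta\le k}.
\end{equation}
Regard $d$ as a set of particles, of which $d_h$ have height $h$. Let $D(d)$ be the sum of $\omega(h-h')$ over unordered pairs of distinct particles. Define a linear form on $\cT$ by
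\[
\ev{X^d}=q^{D(d)+\sum_h(b-h)_+d_h}.
\]

\begin{lemma}\label{Trace}
For all $Y,Z\in\cT$, we have $\ev{Y\,\tau(Z)}=\ev{\theta(Z)\,Y}$.
\end{lemma}

\begin{proof}
By \eqref{Eq:omega},
\begin{equation}\label{Eq:Cross}
\ev{X^dX^{d'}}=\ev{X^d}\ev{X^{d'}}\,q^{\sum_{h,h'}\beta(h-h')d_hd'_{h'}}.
\end{equation}
Let $Y$ and $Z$ be basis elements. Then $\ev{\tau(Z)}=\ev{\theta(Z)}$. A particle of $Z$ at height $h$ and one of $Y$ at height $h'$ contribute $\beta(h'-h-1)$ to the exponent on the left of the lemma, and $\beta(h-h')$ on the right. These agree by \eqref{Eq:beta}.
\end{proof}

\subsection{Filtered pairs and flags}
A \emph{filtered pair} is a space $V$ with an exhaustive filtration $0=V_{-1}\subseteq V_0\subseteq V_1\subseteq\cdots$ and an operator $A$ such that $AV_h\subseteq V_{h+k}$. Its \emph{content} is given by $d_h=\dim V_h/V_{h-1}$. It is \emph{primitive} if $V=\sum_{j\ge0}A^jV_0$.

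A \emph{flag} for $A$ is a chain $0=W_0\subseteq\cdots\subseteq W_r=V$ with $AW_i\subseteq W_{i-1}$. Its weight is
\[
\wt W=\prod_{i=1}^rx_i^{\mu_i}Q^{\binom{\mu_i+1}2},\qquad \mu_i=\dim W_i/W_{i-1}.
\]
Let $\cA_H$ be the sum of $X^d\wt W/|\Aut|$ over isomorphism classes of filtered pairs with a flag such that $V_H=V$. Let $\cG_r$ be the same sum over primitive pairs with a flag. If a flag exists, then $A^r=0$. A primitive pair with a flag therefore has $V_{(r-1)k}=V$.

We use the following standard facts. A space with two filtrations has a basis adapted to both. If the bigraded pieces have dimensions $n_1,n_2,\dots$, then its automorphism group has order $Q^{g}\prod_i(q)_{n_i}$, where $g$ is the number of matrix entries allowed to be non-zero. The sum of $1/|\Aut|$ over isomorphism classes of operators on this space is the number of operators divided by that order.

\subsection{Counting flags}
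Let $F(A)$ be the sum of $\wt W$ over all flags for $A$. Part (1) of the next lemma is known; see Karp and Thomas \cite{KT}. Part (2) is closely related to Ram's formula for subspace profiles \cite{Ram}.

\begin{lemma}\label{Flags}
\begin{enumerate}
\item If $A$ is nilpotent and $\lambda_j=\dim A^{j-1}V/A^jV$, then
\[
F(A)=Q^{\sum_j\binom{\lambda_j+1}2}P_\lambda(x_1,\dots,x_r;q).
\]
\item Suppose that $V_0$ generates $V$ under $A$. Put $V^{(j)}=V_0+\cdots+A^{j-1}V_0$ and $\lambda_j=\dim V^{(j)}/V^{(j-1)}$. The average of $F(A+B)$ over $B\in\Hom(V,V_0)$ is
\[
q^{\sum_j\binom{\lambda_j}2}P_\lambda(x_1,\dots,x_r;q^{-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial for $r=0$. We use induction on $r$, choosing $W_1$ first. Put $m_j=\lambda_j-\lambda_{j+1}$.

(1) The space $W_1$ is any subspace of $\ker A$. The decreasing filtration $A^{j-1}V$ induces on $\ker A$ graded pieces of dimensions $m_j$. The number of subspaces whose graded pieces have dimensions $s_j$ is
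\[
Q^{\sum_{i>j}s_j(m_i-s_i)}\prod_j\Qbinom{m_j}{s_j}
=Q^{\sum_js_j\lambda_j-\sum_{i\ge j}s_is_j}\prod_j\qbinom{m_j}{s_j}.
\]
For each of them, $V/W_1$ has type $\lambda-s$. After including $Q^{\binom{|s|+1}2}$ from the weight, the exponent of $Q$ is $\sum_j\bigl(\binom{\lambda_j+1}2-\binom{\lambda_j-s_j+1}2\bigr)$. The claim follows from \eqref{Eq:Branch}.

(2) The spaces $V^{(j)}$ do not change when $A$ is replaced by $A+B$. Now $W_1$ lies in $A^{-1}V_0$. Since $A$ maps $V^{(j)}$ onto $V^{(j+1)}/V_0$, the increasing filtration $V^{(j)}$ induces on $A^{-1}V_0$ graded pieces of dimensions $m_j$. The number of subspaces with graded dimensions $s_j$ is
\[
Q^{\sum_js_j(\lambda_1-\lambda_j)-\sum_{i<j}s_is_j}\prod_j\Qbinom{m_j}{s_j}.
\]
Such a subspace is killed by $A+B$ with probability $Q^{-\lambda_1|s|}$. Given that it is, the induced operator on $V/W_1$ is uniformly distributed over a coset of $\Hom(V/W_1,(V_0+W_1)/W_1)$, and the new type is $\lambda-s$. After including the probability and the weight, the exponent of $Q$ is $-\sum_j\bigl(\binom{\lambda_j}2-\binom{\lambda_j-s_j}2\bigr)$. Apply \eqref{Eq:Branch} with $Q$ in place of $q$.
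\end{proof}

\subsection{Two factorisations}

\begin{lemma}\label{Factor}
For all $H\ge0$, the series $S_H(x)$ and $S_H(y)$ commute, and
\begin{equation}\label{Eq:Factor1}
\cA_H=S_H(x_1)\cdots S_H(x_r).
\end{equation}
For $H>(r-1)k$,
\begin{equation}\label{Eq:Factor2}
\cA_H=\cG_r\;\tau(\cA_{H-1}).
\end{equation}
\end{lemma}

\begin{proof}
Choose a basis adapted to $W$ and to the filtration, with $d^{(i)}_h$ vectors of bidegree $(i,h)$. An automorphism can have a non-zero entry from $(i,h)$ to $(i',h')$ when $i'\le i$ and $h'\le h$. The operator $A$ has free entries when $i'<i$ and $h'\le h+k$. The number of entries of the second kind, minus the number of the first, is
\[
\sum_{i'<i}\chi(d^{(i')},d^{(i)})-\sum_i\binom{\mu_i+1}2-\sum_{i,h}\binom{d^{(i)}_h}2.
\]
The middle sum is cancelled by $\wt W$, and \eqref{Eq:Factor1} follows. By Lemma {\bf\ref{Flags}}(1), $\cA_H$ is symmetric in the $x_i$. Taking $r=2$ gives the commutativity.

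For \eqref{Eq:Factor2}, let $V'=\sum_jA^jV_0$ and $V''=V/V'$, with the induced filtrations, operators $A',A''$ and flags. Then $V'$ is primitive and $V''_0=0$. Conversely, in any extension of such a $V''$ by a primitive $V'$, the subspace generated by $V_0$ is $V'$. The possible $V''$ are enumerated by $\tau(\cA_{H-1})$. It remains to count the extensions of a given $V''$ by a given $V'$.

Write $V=V'\oplus V''$ and $\cH=\Hom(V'',V')$. Let $\cH_i\subseteq\cH$ consist of the maps that raise heights by at most $i$. Let $\cH_W$ and $\cH_W^-$ consist of those that preserve the flags and those that strictly lower them. The group of maps $1+\sigma$, with $\sigma\in\cH$, acts transitively on the filtrations of $V$ that induce the given ones, with stabiliser $\cH_0$. So we may take the filtration to be split, and divide by $|\cH_0|$.

The chain $W$ is the image of the split chain under some $1+\sigma$, with $\sigma$ determined modulo $\cH_W$. The operator $A$ is determined by its off-diagonal block $B\in\cH_k$. The chain is a flag for $A$ exactly when
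\begin{equation}\label{Eq:Ext}
B+A'\sigma-\sigma A''\in\cH_W^-.
\end{equation}
The linear map $(B,\sigma)\mapsto B+A'\sigma-\sigma A''$ from $\cH_k\oplus\cH$ to $\cH$ is onto. Indeed, by primitivity, $\cH$ is spanned by the maps $A'^j\psi$ with $\psi(V'')\subseteq V'_0$. Modulo maps of the form $A'\sigma-\sigma A''$, we have $A'^j\psi\equiv\psi A''^j$, which lies in $\cH_k$.

Hence \eqref{Eq:Ext} has $|\cH_k||\cH_W^-|$ solutions, and the weighted number of extensions is
\[
\frac{|\cH_k|\,|\cH_W^-|}{|\cH_0|\,|\cH_W|}=Q^{\chi(d',d'')-\sum_i\mu'_i\mu''_i}.
\]
Since $\wt W=Q^{\sum_i\mu'_i\mu''_i}\wt W'\wt W''$, this proves \eqref{Eq:Factor2}.
\end{proof}

\section{Proof of the transform}
\label{transform}

\noindent{\it We show that each side of \eqref{Eq:Transform} equals $\ev{\cG_r}$.}

\subsection{The sum side}

\begin{lemma}\label{SumSide}
For either sign $\eps$, the right side of \eqref{Eq:Transform} equals $\ev{\cG_r}$.
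\end{lemma}

\begin{proof}
The series $\cG_r$ is the sum of $F(A)X^d/|\Aut|$ over primitive filtered pairs. For $\eps=+1$, note that only nilpotent $A$ contribute, and give $V$ the second filtration $A^{j-1}V$. For $\eps=-1$, give it the second filtration $V^{(j)}$. In the latter case, adding $B\in\Hom(V,V_0)$ to $A$ yields a primitive pair with the same two filtrations, so we may replace $F(A)$ by its average. Lemma {\bf\ref{Flags}} now applies in both cases, and shows that only types $\lambda$ with at most $r$ parts contribute.

Choose a basis adapted to the two filtrations, with $u_{j,h}$ vectors in the $j$-th graded piece at height $h$. Then $\lambda=\lambda(u)$. For $\eps=+1$, primitivity says that $V_0+AV=V$, that is, $u_{1,h}=0$ for $h>0$. For $\eps=-1$, the equality $V^{(1)}=V_0$ says this and also that $u_{j,0}=0$ for $j\ge2$. The allowed matrix entries from $(j,h)$ to $(j',h')$ are
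\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & \text{automorphisms} & A\\ \hline
\eps=+1 & j'\ge j,\ \ h'\le h & j'\ge j+1,\ \ h'\le h+k\\
\eps=-1 & j'\le j,\ \ h'\le h & j'\le j+1,\ \ h'\le h+k
\end{array}
\]
A matrix $A$ of this shape produces the chosen second filtration if and only if each block from $j$ to $j+1$ is surjective.

\smallskip\noindent\emph{The $q$-factorials.}
In that block, a row of height $h$ has $U_{j,h-k}$ free entries. Choose the rows in order of decreasing height, so that the space available to each row contains the earlier rows. They can be independent only if $U_{j+1,h}\le U_{j,h-k}$ for all $h\ge0$. These inequalities force $u$ to be supported on the sites. When they hold, the proportion of surjective blocks is
\[
\prod_{h\ge0}\frac{(q)_{U_{j,h-k}-U_{j+1,h+1}}}{(q)_{U_{j,h-k}-U_{j+1,h}}}
=\frac1{(q)_{\lambda_j-\lambda_{j+1}}}
\prod_{h\ge0}\frac{(q)_{U_{j,h}-U_{j+1,h+k+1}}}{(q)_{U_{j,h+1}-U_{j+1,h+k+1}}}.
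\]
Multiply over $j<r$, and divide by the factor $\prod_{j,h}(q)_{u_{j,h}}$ of the order of the automorphism group. The result is $M(u)/(q)_{u_*}$. This expression vanishes when the inequalities fail.

\smallskip\noindent\emph{The power of $q$.}
The exponent of $q$ is the sum of three terms. The first is the number of allowed entries of an automorphism minus that of $A$. The second comes from Lemma {\bf\ref{Flags}}, and the third from $\ev{X^d}$. For either sign, a single basis vector of height $h$ contributes $(b-h)_+$. An unordered pair of distinct vectors in $(j,h)$ and $(j',h')$, with $j\le j'$ and $\delta=h'-h$, contributes
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll}
\omega(\delta)+\ind{\delta=0} & (\eps=+1,\ j=j'),\\
\omega(\delta)-\ind{0<\delta\le k} & (\eps=+1,\ j<j'),\\
\omega(\delta)+1-\ind{0<|\delta|\le k} & (\eps=-1,\ j=j'),\\
\omega(\delta)-\ind{0<-\delta\le k}-\ind{j'=j+1\text{ and }\delta\le k}\quad & (\eps=-1,\ j<j').
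\end{array}
\]
By \eqref{Eq:omega}, these are the entries of \eqref{Eq:phi}. The total is $E(u)-\frac12(k+1)|u|$.
\end{proof}

\subsection{Removing one variable at a time}
For $Z\in\cT$, define
\[
R(x)Z=\theta\bigl(S_H(x)\bigr)\,Z\,S_H(x)^{-1},\qquad H\text{ large}.
\]
For large $h$, the factor $\mathsf e(xX_h)$ is fixed by $\theta$ and commutes with $Z$, so this does not depend on $H$. Write $R(x)=\sum_ix^iR_i$. The $R_i$ are linear operators on $\cT$, with $R_0=1$, and they commute by Lemma {\bf\ref{Factor}}. To any fixed order in $x$, we have $R(x)^{-1}Z=\theta(S_H(x))^{-1}ZS_H(x)$ for all large $H$.

\begin{lemma}\label{Peel}
$\ev{\cG_r}=f(x_1)\cdots f(x_r)\,\ev{R(x_1)^{-1}\cdots R(x_r)^{-1}1}$.
\end{lemma}

\begin{proof}
Let $\cG_{r-1}$ be taken in the variables $x_2,\dots,x_r$, with $\cG_0=1$. For large $H$, Lemma {\bf\ref{Factor}} gives
\[
\cG_r=S_H(x_1)\;\cG_{r-1}\;\tau\bigl(S_{H-1}(x_1)\bigr)^{-1}.
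\]
Work to a fixed order in $x$, and let $Z\in\cT$. By Lemma {\bf\ref{Trace}},
\begin{align*}
\ev{Z\,\cG_r}
&=\ev{\theta\bigl(S_{H-1}(x_1)\bigr)^{-1}Z\,S_{H-1}(x_1)\;\mathsf e(x_1X_H)\;\cG_{r-1}}\\
&=\ev{\bigl(R(x_1)^{-1}Z\bigr)\;\mathsf e(x_1X_H)\;\cG_{r-1}}.
\end{align*}
The heights in the outer two factors are bounded independently of $H$. By \eqref{Eq:Cross}, the middle factor therefore contributes $\ev{\mathsf e(x_1X_H)}=f(x_1)$ when $H$ is large. Thus
\[
\ev{Z\,\cG_r}=f(x_1)\ev{\bigl(R(x_1)^{-1}Z\bigr)\,\cG_{r-1}}.
\]
Start from $Z=1$ and iterate.
\end{proof}

\begin{lemma}\label{Rows}
If $b\le(r-1)k$, then the Schur expansion of $\ev{\cG_r}/\prod_if(x_i)$ involves only partitions with fewer than $r$ parts.
\end{lemma}

\begin{proof}
Put $T_b=1$, and $T_h=\mathsf e(xX_h/q)\,T_{h+1}\,\mathsf e(xX_h)^{-1}$ for $0\le h<b$. Then $R(x)1=T_0$. We claim that
\[
T_h=\sum(x/q)^mX_{h_1}\cdots X_{h_m},
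\]
summed over $m\ge0$ and $h\le h_1<\cdots<h_m<b$ with all gaps greater than $k$. Use downward induction on $h$, and let $Y$ be a monomial of $T_{h+1}$. If $Y$ has no factor of height at most $h+k$, it commutes with $X_h$ and contributes $(1+xX_h/q)Y$. Otherwise it has exactly one such factor. Then $Y\mathsf e(xX_h)^{-1}=\mathsf e(xX_h/q)^{-1}Y$, and it contributes $Y$. This proves the claim.

Since $b\le(r-1)k$, the claim gives $R_i1=0$ for $i\ge r$. Let symmetric functions act on $\cT$ through $e_i\mapsto(-1)^iR_i$, where $e_i$ is the elementary symmetric function. The Cauchy identity gives
\[
R(x_1)^{-1}\cdots R(x_r)^{-1}1=\sum_\kappa s_\kappa(x_1,\dots,x_r)\;(s_\kappa\cdot1).
\]
If $\kappa'_1\ge r$, then every entry in the first row of $s_\kappa=\det(e_{\kappa'_i-i+j})$ kills $1$. The operators commute, so $s_\kappa\cdot1=0$. Now apply Lemma {\bf\ref{Peel}}.
\end{proof}

\subsection{The determinant side}
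Let $L_r$ denote the left side of \eqref{Eq:Transform}. We prove that $L_r=\ev{\cG_r}$ for all $b\ge0$, by induction on $r$. For $r=1$, we have $\cG_1=\mathsf e(x_1X_0)$, and both sides equal $f(q^bx_1)$. Let $r\ge2$.

\subsubsection{The case $b\le(r-1)k$}
Here $b_r=0$. After row $i$ of the determinant is divided by $f(x_i)$, its last column consists of ones. Expanding the other columns in powers of $x_i$ shows that $L_r/\prod_if(x_i)$ involves only Schur polynomials with fewer than $r$ parts. By Lemma {\bf\ref{Rows}}, the same holds for $\ev{\cG_r}/\prod_if(x_i)$. Such a series is determined by its restriction to $x_r=0$. The restrictions of $L_r$ and $\ev{\cG_r}$ are $L_{r-1}$ and $\ev{\cG_{r-1}}$, which agree by induction.

\subsubsection{The case $b>(r-1)k$}
All heights in $\cG_r$ are at most $(r-1)k$. So passing from $b-1$ to $b$ replaces each $x_i$ by $qx_i$ in $\ev{\cG_r}$. It increases each of $b_1,\dots,b_r$ by one, and so has the same effect on $L_r$. This case therefore reduces to the previous one.

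Together with Lemma {\bf\ref{SumSide}}, this proves Theorem {\bf\ref{Transform}}.\qed

\section{Proof of the Andrews-Gordon sums}
\label{proof}

\noindent{\it We apply $\Psi^c_\alpha$ to the transform, and then isolate the dependence on the bound.}

\subsection{From cylindric partitions to the determinant}
In Lemma {\bf\ref{Bosonic}}, take $y_t=(k+1)t+b_t$, and put $\gamma_t=z'_t+t$. Since $p'=(k+1)p+c$, the $t$-th exponent in \eqref{Eq:Bosonic} is
\[
\tfrac12(k+1)(\gamma_t^2-\alpha_t^2)+b_t(\gamma_t-\alpha_t)+\tfrac c{2p}(z_t'^2-z_t^2).
\]
Let $E_a=\frac12(k+1)\|\alpha\|^2+\sum_tb_t\alpha_t$. Because $|\gamma|=|\alpha|$, we obtain
\[
C_{\xi,\zeta}(a)=q^{\frac12(k+1)|\alpha|-E_a}\;
\Psi^c_\alpha\Bigl(\prod_{t=1}^rf(q^{b_t}x_t)\Bigr).
\]
The set $O(\alpha)$ is stable under permutations, and its sign is alternating. Hence $\Psi^c_\alpha(F)$ depends only on the antisymmetrisation of $F\prod_tx_t^{r-t}$. This antisymmetrisation is the same for $F=\prod_tf(q^{b_t}x_t)$ as for $F=L_r$. Theorem {\bf\ref{Transform}} now gives the finite sum
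\begin{equation}\label{Eq:Unshifted}
C_{\xi,\zeta}(a)=\sum_{u\ge0,\ |u|=|\alpha|}
q^{E(u)-E_a}\,\frac{M(u)}{(q)_{u_*}}\,\Psi^c_\alpha\bigl(P_{\lambda(u)}(x;q^\eps)\bigr).
\end{equation}

\subsection{Isolating the bound}
Let $\mathbf t$ be the array that equals $1$ at the top sites and $0$ elsewhere.

\begin{lemma}\label{Top}
For every site $s$, we have $\sum_{s'}\phi(s,s')\,\mathbf t_{s'}=k+1$.
\end{lemma}

\begin{proof}
For $k=0$, the matrix $\phi$ is the identity. Let $k\ge1$ and $s=(j,h)$, and put $\delta_i=h-(i-1)k$ for $i\in\ZZ$. Then $\delta_j\le0$. By \eqref{Eq:beta}, the sum of $\beta$ over any residue class modulo $k$ is $k+1$.

Let $\eps=+1$. The $i$-th top site contributes $\beta(\delta_i)$ for $i<j$, and $0$ for $i>j$. For $i=j$, it contributes $(k+1+\delta_j)_+=\beta(\delta_j)+\beta(\delta_{j+1})$. Since $\beta(\delta_i)=0$ for $i\le0$ and for $i\ge j+2$, the total is $k+1$.

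Let $\eps=-1$. The top sites with $i>j$ again contribute $0$. The others contribute $\sum_{i=1}^j\beta(-\delta_i)+1-\ind{j>1}$. The only other term $\beta(-\delta_i)$ that can be non-zero is $\beta(-\delta_0)=\ind{h=0}=\ind{j=1}$. So the total is again $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem {\bf\ref{Main}}]
Replace $u$ by $u+a\mathbf t$ in \eqref{Eq:Unshifted}, so that now $|u|=|\nu|$. By Lemma {\bf\ref{Top}},
\[
E(u+a\mathbf t)-E(u)=(k+1)\bigl(a|\nu|+\tfrac12ra^2\bigr)+a\sum_tb_t=E_a-E_0.
\]
From \eqref{Eq:M}, $M(u+a\mathbf t)=M(u)$. Also $\lambda(u+a\mathbf t)=\lambda(u)+(a^r)$, so the last factor becomes $\Psi^c_\nu(P_{\lambda(u)}(x;q^\eps))$.

It remains to drop the condition $u+a\mathbf t\ge0$. If $M(u)\ne0$, then the entries away from the top sites are non-negative. Moreover, the top entry for $j$ is at least that for $j+1$. This follows from the $q$-binomial with $h=(j-1)k-1$ when $(j-1)k>0$, and from $\lambda_j\ge\lambda_{j+1}$ otherwise. So the condition reduces to $a+u_*\ge0$, which the factor $1/(q)_{a+u_*}$ already imposes.
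\end{proof}

\subsection{Removing the bound}

\begin{proof}[Proof of Corollary {\bf\ref{Positive}}]
Equation \eqref{Eq:Positive} is the case $c=\eps$ of \eqref{Eq:Main}. Its terms are non-negative by Proposition {\bf\ref{Kostka}}. Group them according to $m=-u_*$, to obtain
\[
C_{\xi,\zeta}(a)=\sum_{m\le a}\frac{B_m}{(q)_{a-m}},
\]
where each $B_m$ is independent of $a$ and has non-negative coefficients. Coefficientwise, $\sum_{m\le a}B_m\le C_{\xi,\zeta}(a)\le C_{\xi,\zeta}$. Hence each power of $q$ occurs in only finitely many $B_m$, and we may let $a\to\infty$ term by term. This gives \eqref{Eq:Char}.
\end{proof}

\section{Discussion}
\label{discussion}

\subsection{Summary of results}
We have extended the bounded identity of Foda and Welsh from $r=p=2$ to all $p\ge r\ge2$. For $p'\equiv\pm1\pmod p$, it is a non-negative sum in base $q$. In it, the Andrews-Gordon variables $u$ are coupled to a level-restricted Kostka polynomial through $\lambda(u)$ alone. The case $p=r$ has no Kostka polynomial, and the unitary case $k=0$ has no variables in $u$ other than $\lambda(u)$.

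\subsection{Other residues}
Theorem {\bf\ref{Main}} holds for every residue of $p'$ modulo $p$. However, apart from the Bressoud case, we have shown that its terms are non-negative only for the residues $\pm1$. The last factor of \eqref{Eq:Main} is not non-negative in general. For $p=r$ and $\lambda=(1,0,\dots,0,-1)$, it equals $q^\eps-q^c$. In the Bressoud case, the denominators absorb such signs, but we have no general argument of this kind.

\subsection{Other profiles}
The weight $\xi$ is arbitrary, but $\zeta$ runs over $(r-1)k+1$ values. For $r=p=2$, these are all the profiles up to rotation. In higher rank they generally are not. Theorem {\bf\ref{Transform}} would have to be extended to other shifts $(b_1,\dots,b_r)$ to reach the rest, and we leave this open.

\end{document}
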